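# A direct proof of the Sub-Barcode Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sub-Barcode Theorem of Chubet, Gardner and Sheehy says that if a homomorphism $G$ of persistence modules factors through $F$, then the bars of $\operatorname{im}G$ can be matched injectively to bars of $\operatorname{im}F$ that contain them. The known proof applies the Bauer–Lesnick theory of induced matchings twice. We give a short proof from the definitions: lift each bar to a vector, observe that these vectors are linearly independent, and exchange them for basis vectors. The argument covers infinite barcodes and all types of intervals. It also extends to q-tame modules.

## 1. The theorem and its previous proofs

Fix a field $k$. A *persistence module* $M$ is a functor from $(\mathbb R,\le)$ to $k$-vector spaces. We write $M_t$ for its spaces and $M_{s\le t}$ for its structure maps. It is *pointwise finite-dimensional* (p.f.d.) if every $M_t$ is finite-dimensional. Homomorphisms are natural transformations, and images are taken pointwise.

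An *interval* is a nonempty convex subset $J\subseteq\mathbb R$. The interval module $k_J$ is $k$ on $J$ and $0$ elsewhere, with identity maps within $J$. If $M\cong\bigoplus_{b\in B}k_{J_b}$, the family $(J_b)_{b\in B}$ is the *barcode* $\operatorname{Bar}(M)$, and its members are the *bars*. Every p.f.d. module has a barcode, unique up to reindexing [7]. It may be uncountable. For a homomorphism $F$, put $\operatorname{Bar}(F)=\operatorname{Bar}(\operatorname{im}F)$.

We write $(I_a)_{a\in A}\sqsubseteq (J_b)_{b\in B}$ if there is an injection $\mu:A\to B$ with $I_a\subseteq J_{\mu(a)}$ for all $a\in A$.

**Theorem 1 (Sub-Barcode Theorem [6]).** *Let*
$$X'\xrightarrow{\ \varphi_1\ }X\xrightarrow{\ F\ }Y\xrightarrow{\ \varphi_2\ }Y'$$
*be homomorphisms of p.f.d. persistence modules, and let $G=\varphi_2F\varphi_1$. Then $\operatorname{Bar}(G)\sqsubseteq\operatorname{Bar}(F)$.*

### Previous proofs

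Chubet, Gardner and Sheehy [6] consider the diagram
$$\operatorname{im}G\hookrightarrow\operatorname{im}(\varphi_2F)\twoheadleftarrow\operatorname{im}F$$
and apply to each arrow the structure theorem of Bauer and Lesnick [1, §4]. That theorem says that the bars of a submodule inject into containing bars with the same right end. Likewise, the bars of a quotient inject into containing bars with the same left end.

All the work lies in the structure theorem. Its proof groups the bars by their right ends, distinguishing open from closed ends, and enumerates each group in order of length. It compares initial segments of these groups by a dimension count, and matches the $i$-th bar of one group to the $i$-th bar of the other. Quotients are then handled by duality. A textbook treatment is in [10, §3.1]. A second proof [2] rebuilds barcodes from ranks, as diagrams in a category of matchings. To my knowledge, these are the simplest existing routes to Theorem 1.

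### What is new

The contribution is the proof in Section 2, which establishes Theorem 1 in full without the structure theorem or any substitute for it. In particular, it needs:

- no intermediate module $\operatorname{im}(\varphi_2F)$, and no third barcode;
- no separate treatment of submodules and quotients, and no duality;
- no classification of endpoints, and no grouping of bars by their ends;
- no counting formula, matrix reduction or marriage theorem.

The proof uses only the two interval decompositions that appear in the statement. Its key point is that vectors living at different times can be placed in a single vector space, whose basis is the set of bars. In that space the lifted bars are linearly independent.

### Credit for related ideas

Obtaining a matching of bars from a triangularity argument goes back to Bjerkevik's proof of algebraic stability [3], which combines a triangular matrix with Hall's theorem. Moy [9] proves stability for finite barcodes by matrix reduction and then passes to the general case by approximation. Both arguments concern interleavings.

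Choosing a test point inside a bar by finite-dimensionality, as in Step 1 below, is a device also used in [1]. Step 3 is Steinitz exchange. Its conclusion is classical (compare [4, 8]), and we prove it in full.

## 2. Proof of Theorem 1

Put $M=\operatorname{im}F$ and $N=\operatorname{im}G$, with barcodes $(J_b)_{b\in B}$ and $(I_a)_{a\in A}$ respectively. Let $p:M\to Y'$ be the restriction of $\varphi_2$. Since $G=\varphi_2F\varphi_1$, we have $N_t\subseteq p_t(M_t)$ for every $t$.

Let $V$ be the vector space with basis $B$. For $v\in V$, let $\operatorname{supp}v\subseteq B$ be the set of basis vectors with nonzero coefficient in $v$. Let $\pi_t:V\to V$ be the projection that fixes $b$ if $t\in J_b$ and kills $b$ otherwise. By the definition of a barcode, we may identify
$$M_t=\pi_tV,\qquad M_{s\le t}=\pi_t|_{M_s}.$$
In the same way, $N_t$ has basis $\{a\in A: t\in I_a\}$. The map $N_{s\le t}$ sends a basis vector $a$ of $N_s$ to $a$ if $t\in I_a$, and to $0$ otherwise.

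**Step 1: lift each bar to a vector.** For each $a\in A$ there are points $s_a\le t_a$ in $I_a$ such that, for all $b\in B$,
$$s_a,t_a\in J_b\ \Longrightarrow\ I_a\subseteq J_b. \tag{1}$$
Indeed, pick $r\in I_a$. Only finitely many $J_b$ contain $r$, because $\dim M_r<\infty$. For each of them that does not contain $I_a$, pick a point of $I_a\setminus J_b$. Let $s_a$ and $t_a$ be the least and greatest of the picked points, including $r$. A bar $J_b$ containing $s_a$ and $t_a$ contains all the picked points, so it contains $I_a$.

Since $a\in N_{s_a}$, we can choose $x_a\in M_{s_a}$ with $p_{s_a}(x_a)=a$. Put
$$v_a=\pi_{t_a}x_a\in V.$$
Every $b\in\operatorname{supp}v_a$ has $s_a,t_a\in J_b$. So (1) gives
$$b\in\operatorname{supp}v_a\ \Longrightarrow\ I_a\subseteq J_b. \tag{2}$$

**Step 2: the family $(v_a)_{a\in A}$ is linearly independent.** For $t\ge t_a$ we have $\pi_tv_a=M_{s_a\le t}\,x_a$. Since $p$ commutes with the structure maps,
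$$p_t\pi_tv_a=N_{s_a\le t}(a)=\begin{cases}a&\text{if }t\in I_a,\\ 0&\text{otherwise}\end{cases}\qquad(t\ge t_a). \tag{3}$$
Suppose that $\sum_{a\in S}c_av_a=0$, where $S$ is finite and nonempty and every $c_a\neq0$. Apply $p_t\pi_t$ with $t=\max_{a\in S}t_a$. By (3),
$$\sum_{a\in S,\ t\in I_a}c_a\,a=0\quad\text{in }N_t.$$
This sum is nonempty, because it includes any $a\in S$ with $t_a=t$. It is therefore a nontrivial relation among basis vectors of $N_t$, a contradiction.

**Step 3: exchange the $v_a$ for basis vectors.** We replace the $v_a$ one at a time, keeping the family independent. When the turn of $a$ comes, $v_a$ lies outside the span of the other members of the current family. Hence some $b\in\operatorname{supp}v_a$ also lies outside that span. Replace $v_a$ by this $b$, and set $\mu(a)=b$. The family remains independent.

If $A$ is infinite, proceed along a well-ordering of $A$. Independence persists at limit stages: each member changes at most once, so any finitely many members already had their current values together at some earlier stage.

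At the end, the family $(\mu(a))_{a\in A}$ is linearly independent, so $\mu:A\to B$ is injective. By (2), $I_a\subseteq J_{\mu(a)}$ for every $a$. $\blacksquare$

## 3. What else the argument gives

Nothing in this section is needed for Theorem 1.

### Weaker hypotheses

Finite-dimensionality was used only to obtain (1), and the only property of $\mathbb R$ used was its total order. Call a module $M$ *q-tame* if $M_{s\le t}$ has finite rank whenever $s<t$.

**Theorem 2.** *Let $p:M\to Y'$ be a homomorphism of persistence modules over any totally ordered set, and let $N$ be a submodule of $\operatorname{im}p$. Suppose that $M$ and $N$ are direct sums of interval modules and that $M$ is q-tame. Then $\operatorname{Bar}(N)\sqsubseteq\operatorname{Bar}(M)$.*

*Proof.* It suffices to establish (1). If $I_a$ is a single point, take $s_a$ and $t_a$ to be that point.

Otherwise pick $r<r'$ in $I_a$. The number of bars $J_b$ containing both points is the rank of $M_{r\le r'}$, which is finite. For each of them that does not contain $I_a$, pick a point of $I_a\setminus J_b$. Let $s_a$ and $t_a$ be the least and greatest of the picked points, including $r$ and $r'$. Then (1) holds as before, and the rest of Section 2 applies unchanged. $\blacksquare$

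Note that $\operatorname{im}p$ is not assumed to have a barcode. The q-tameness hypothesis cannot simply be dropped. The inclusions give a surjection $\bigoplus_{n\ge1}k_{[1/n,1]}\to k_{(0,1]}$, but no interval $[1/n,1]$ contains $(0,1]$.

Sublevel-set homology of a continuous function on a compact polyhedron is q-tame, but need not be p.f.d. (see [5]). For such modules one uses the *radical*, the submodule given by
$$(\operatorname{rad}M)_t=\sum_{s<t}\operatorname{im}M_{s\le t}.$$
Chazal, Crawley-Boevey and de Silva [5] prove that the radical of every q-tame module over $\mathbb R$ is a direct sum of interval modules. So it has a barcode.

**Corollary 3.** *Let $G=\varphi_2F\varphi_1$ be a factorization of homomorphisms of arbitrary persistence modules over $\mathbb R$. If $\operatorname{im}F$ is q-tame, then so is $\operatorname{im}G$, and*
$$\operatorname{Bar}(\operatorname{rad}\operatorname{im}G)\sqsubseteq\operatorname{Bar}(\operatorname{rad}\operatorname{im}F).$$

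*Proof.* Define $M$, $N$ and $p$ as in Section 2. From $N_s\subseteq p_s(M_s)$ we get
$$\operatorname{im}N_{s\le t}\subseteq p_t(\operatorname{im}M_{s\le t})\qquad(s<t).$$
Hence $N$ is q-tame and $\operatorname{rad}N\subseteq p(\operatorname{rad}M)$. Both radicals have barcodes by [5], and $\operatorname{rad}M$ is q-tame because it is a submodule of $M$. Apply Theorem 2 to the restriction of $p$ to $\operatorname{rad}M$. $\blacksquare$

### Recovering the Bauer–Lesnick injections

The argument also reproves the existence of the two injections on which the earlier proof rests.

**Corollary 4 (Bauer–Lesnick [1]).** *Let $M$ be p.f.d. If $N$ is a submodule of $M$, then the bars of $N$ inject into containing bars of $M$ with the same right end. If $N$ is a quotient of $M$, they inject into containing bars with the same left end.*

*Proof.* For a submodule, run the proof in Section 2 with $p$ the identity of $M$. Let $t$ be greater than every point of $I_a$. Since $p_t$ is injective, (3) gives $\pi_tv_a=0$. As $\mu(a)\in\operatorname{supp}v_a$, it follows that $t\notin J_{\mu(a)}$. So $J_{\mu(a)}$ contains $I_a$ and does not extend beyond it to the right.

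For a quotient, take pointwise duals. This makes $N^*$ a submodule of $M^*$ over the reversed order and preserves both barcodes. Now apply the first case. $\blacksquare$

Bauer and Lesnick also show that their particular injections are canonical and functorial, separately for monomorphisms and for epimorphisms. Our injection depends on choices, and we claim neither property for it. Theorem 1 asserts only existence.
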